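\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{\bf Remark}
\newtheorem{example}[prop]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\noindent{\LARGE\bf\sffamily On-diagonal singularities and the optimal diamagnetic inequality for Green functions\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract.}
We compare the Green function of a Schr\"odinger operator carrying an arbitrary gauge field and a matrix potential with the Green function of a scalar Schr\"odinger operator, on a Riemannian manifold of dimension two or three. We prove that an inequality between their renormalized values on the diagonal implies domination at all pairs of points. No inequality between the potentials is assumed. On a closed three-manifold we deduce that every positive smooth operator with a gauge field has a least scalar Green majorant, characterized by having the same on-diagonal behavior. We also characterize the gauge and matrix potentials on domains in $\RR^3$ for which the Sobolev inequality holds with the sharp constant.\par}

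\section{Introduction}

In dimensions two and three the Green function of a Schr\"odinger operator is infinite on the diagonal, and many quantities of interest are given by what remains after the infinity is subtracted. This finite part $Q(x)$ is the vacuum expectation of the Wick square of a free field. It is the diagonal entry of the Krein $\mathcal Q$-matrix, which describes point interactions \cite{AGHH}. In geometric analysis it is known, up to normalization, as the Robin function or the mass \cite{Sch}. Br\"uning, Geyler and Pankrashkin \cite{BGP} studied what has to be subtracted in the presence of scalar and gauge potentials. They found that the singularity is universal in dimension two, while in dimension three it is changed by magnetic fields and by Coulomb centers. Here we ask what the remaining finite part says about the operator.

The usual way to control an operator $H=\nabla^*\nabla+V$ with a gauge field is the diamagnetic inequality \cite{Kat,HSU,Sim}. If $V\ge U$ for a scalar function $U$, then the Green functions of $H$ and of $-\Delta+U$ satisfy
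\begin{equation}\label{dom}
\|G(x,y)\|\le G_U(x,y)\qquad\text{for all }x\ne y .
\end{equation}
This estimate discards the field. A magnetic field is nevertheless repulsive, as magnetic Hardy inequalities show \cite{LW}, so one expects \eqref{dom} to hold for some potentials $U$ larger than $V$. Kernel bounds that retain the field are known for particular classes of planar fields \cite{LT,LRW}. Domination of semigroups cannot give such a gain: for smooth coefficients, the short-time expansion of the heat kernels shows that it forces $V\ge U$.

We give a necessary and sufficient condition for \eqref{dom}. It holds \emph{if and only if}
\begin{equation}\label{diag}
Q(x)\le Q_U(x)\qquad\text{for almost every }x,
\end{equation}
where $Q$ and $Q_U$ are the finite parts of $G$ and $G_U$. More generally, $\|G\|-G_U$ obeys a maximum principle in which the diagonal plays the part of the boundary (Theorem~\ref{th-max}). The manifold, the bundle and the smooth connection are arbitrary. The potentials need only be locally square integrable, which includes the whole class of \cite{BGP}.

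On a closed three-manifold we then show that each positive smooth $H$ determines a unique scalar potential $U_*$ for which $Q_{U_*}$ is the top eigenvalue of $Q$. Its Green function is the smallest possible right-hand side in \eqref{dom} (Theorem~\ref{th-eff}). For a magnetic operator $U_*-V$ is non-negative, and it vanishes identically only for a pure gauge. In this sense the repulsion caused by the field is measured exactly by the Krein $\mathcal Q$-function.

A second application concerns the Sobolev inequality in $\RR^3$. For a smooth scalar potential in a bounded smooth domain, Druet \cite{Dru} proved Brezis's conjecture that the sharp constant survives exactly when $Q\le0$. Benguria, Frank and Loss \cite{BFL} obtained the sharp constant for the Hardy potential in a half-space from an explicit pointwise kernel bound. We show that the Sobolev inequality, the sign of $Q$ and the bound by the Newton kernel are equivalent for all gauge fields, matrix potentials and domains (Theorem~\ref{th-sob}). For the Dirac monopole this gives an explicit sharp inequality (Example~\ref{ex-mon}).

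The proofs rest on an inequality for finite matrices (Proposition~\ref{matrix}). It resembles Ostrowski's comparison theorem \cite{Ost}, except that one compares the diagonals of the \emph{inverses}. Matrices with a prescribed diagonal of the inverse occur in covariance selection \cite{Dem} and in spin systems with infinitely many components \cite{Kno}. From the latter point of view the proposition is an analogue of the correlation inequalities for plane rotators \cite{Gin,MMP}. Without a gauge field the matter is closely related to Chen's theorem on Hadamard powers of inverse $M$-matrices \cite{Che}. Our concern is the case of a gauge field, where the kernels have no sign and that positivity is lost. We maximize over all gauge fields at once. The Lagrange multipliers then define a form of Lorentzian signature, and the geometry of its light cone forces the extremal connection to have a trivial line subbundle. The passage to manifolds uses many small obstacles, in the spirit of the approximation of potentials by point interactions \cite{FHT}.

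\section{Definitions and preliminaries}

Let $X$ be a connected smooth Riemannian manifold without boundary, of dimension $\nu=2$ or $3$, with distance $d$. Completeness is not assumed. Let $\Omega\subset X$ be a domain and $E$ a Hermitian bundle of finite rank over $\Omega$ with a smooth metric connection $\nabla$. For nearby points, $\tau(y,x):E_x\to E_y$ denotes parallel transport along the short geodesic. We consider
\[
H=\nabla^*\nabla+V\ \text{ on }\Omega,\qquad H_U=-\Delta+U\ \text{ on }X,
\]
where $V\in L^2_{\rm loc}(\Omega;{\rm End}\,E)$ is self-adjoint and $U\in L^2_{\rm loc}(X)$ is real. Their quadratic forms are $h$ and $h_U$. The spectral parameter is included in the potential. Whatever is said about $H$ applies also to $H_U$, and the corresponding objects carry the index $U$. The letter $c$ stands for positive constants.

We call $H$ \emph{subcritical} if for each compact $K\subset\Omega$ one has $\int_K|\phi|^2\le c_K\,h[\phi]$ for all $\phi\in C_0^\infty(\Omega;E)$. A semibounded operator is subcritical at every energy below its spectrum. On a closed manifold the condition means $H>0$. If $\theta\in C_0^\infty(\Omega)$ is real, then
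\[
h[\phi\sin\theta]+h[\phi\cos\theta]=h[\phi]+\int|d\theta|^2|\phi|^2 .
\]
It follows that the completion $\HH$ of $C_0^\infty(\Omega;E)$ with respect to a subcritical form $h$ embeds in $W^{1,2}_{\rm loc}$. The Green operator is defined by $Gf\in\HH$ and $h(Gf,\phi)=\la f,\phi\ra$, for $f\in L^2$ with compact support. For an open set $D\subset\Omega$, we write $G_D$ for the Green operator of the restriction of $h$ to $C_0^\infty(D;E)$. Put
\[
S(x,y)=\begin{cases}-\dfrac1{2\pi}\log d(x,y),&\nu=2,\\[2mm]\dfrac1{4\pi\,d(x,y)},&\nu=3,\end{cases}
\qquad\qquad \sigma(x,y)=d(x,y)^{(1-\nu)/2}.
\]

We use two classical facts. The first is Kato's inequality and its consequence \eqref{dom} for $V\ge U$ \cite{HSU}. The second is the Hadamard expansion, see \cite[Chapter~2]{BGV}. If $X=\Omega$ is closed, $V$ is smooth and $H>0$, then near the diagonal
\begin{equation}\label{had}
G(y,x)=S(y,x)\tau(y,x)+\rho(y,x)\quad\text{with $\rho$ Lipschitz}.
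\end{equation}
For $\nu=3$ one has more precisely $G=a/d+b$ with smooth $a$ and $b$, where
\begin{equation}\label{had3}
4\pi\,\tau(x,y)a(y,x)=\vartheta(y,x)+\tfrac12V(x)\,d^2+O(d^3).
\end{equation}
Here the scalar function $\vartheta$ depends only on the metric, and $\vartheta(x,x)=1$.

On a closed manifold the triangle inequality gives
\begin{equation}\label{3g}
\int_X\sigma(x,z)|W(z)|\sigma(z,y)\,dz\le c\,\|W\|_2\,\sigma(x,y).
\end{equation}
Hence for $V\in L^2$ and $H>0$ the kernel $G$ is continuous off the diagonal and $\|G(x,y)\|\le c\,\sigma(x,y)$. Indeed, split $V$ into a smooth part and a part that is small in $L^2$. For large $\lambda$, Kato's inequality, \eqref{3g} and the Neumann series give the claim for $G_\lambda=(H+\lambda)^{-1}$. In the identity $G=G_\lambda+\lambda G_\lambda^2+\lambda^2G_\lambda GG_\lambda$ the last two terms have continuous kernels. By \eqref{3g} again, if $V_n\to V$ in $L^2$, then the corresponding Green functions satisfy $\|G_n-G\|\le o(1)\,\sigma$. We write $R=(\nabla^*\nabla+1)^{-1}$.

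We shall reduce the general case to closed manifolds as follows. Let $D\Subset\Omega$ be open with smooth boundary. Embed a neighborhood of $\overline D$ isometrically in a closed manifold $\hat X$ to which $E$ and $\nabla$ extend, for instance a double. Take a smooth $\chi\ge0$ vanishing exactly on $\overline D$, and put
\[
\hat H=\nabla^*\nabla+1_DV+\Lambda\chi .
\]
As $\Lambda\to\infty$, the forms increase to the positive form $h$ on $W_0^{1,2}(D)$. Since the resolvents are compact, $\hat H>0$ for large $\Lambda$, and $\hat G\to G_D$ in operator norm. We call $\hat H$ a \emph{closed extension} of $H$ from $D$.

\begin{lemma}[\textbf{The $\mathcal Q$-function and its localization}]\label{loc}
Let $H$ be subcritical.

\textup{(A)} For open $D\subset\Omega$, the difference $G-G_D$ has a continuous, positive semidefinite kernel on $D\times D$. It tends to zero locally uniformly as $D$ increases to $\Omega$. For a closed extension, $\hat G-G_D\to0$ locally uniformly in $D\times D$ as $\Lambda\to\infty$.

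\textup{(B)} The kernel $G$ is continuous off the diagonal. For almost every $x$ the limit
\[
Q(x)=\lim_{y\to x}\big(\tau(x,y)G(y,x)-S(y,x)\big)
\]
exists and is self-adjoint. Its largest eigenvalue is
\begin{equation}\label{q}
q(x)=\lim_{y\to x}\big(\|G(y,x)\|-S(y,x)\big).
\end{equation}

\textup{(C)} If $X=\Omega$ is closed and smooth $V_n$ tend to $V$ in $L^2$, then for large $n$
\begin{equation}\label{qn}
\|Q_n(x)-Q(x)\|\le c\int_X\sigma(x,z)^2\,\|V_n(z)-V(z)\|\,dz\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
(A) The operator $G-G_D$ is the Green operator of $h$ on the orthogonal complement $\mathcal N_D$ of $C_0^\infty(D;E)$ in $\HH$. The elements of $\mathcal N_D$ solve $H\phi=0$ in $D$. By elliptic regularity their local $W^{2,2}$-norms, and hence their local H\"older norms, are bounded by local $L^2$-norms in $D$. So $\mathcal N_D$ has a continuous reproducing kernel on $D\times D$, and this is the kernel of $G-G_D$. As $D$ increases to $\Omega$, the spaces $\mathcal N_D$ decrease to $\{0\}$, and Dini's theorem applies on the diagonal. The last assertion follows from the same interior estimates and the norm convergence $\hat G\to G_D$.

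(B), (C) By (A) we may assume that $X=\Omega$ is closed. By Fubini's theorem, $V\sigma(\cdot,x)\in L^2$ for almost every $x$. For such $x$, the last term in
\[
G(\cdot,x)=R(\cdot,x)-R\big[(V-1)G(\cdot,x)\big]
\]
is in $W^{2,2}$ and thus continuous. So $Q(x)$ exists by \eqref{had}. In the same way
\[
Q_n(x)-Q(x)=\int_X G_n(x,z)(V-V_n)(z)G(z,x)\,dz,
\]
which gives \eqref{qn}. The matrices $Q_n(x)$ are self-adjoint by \eqref{had}, and $Q_n\to Q$ in $L^2$, so $Q(x)$ is self-adjoint too. Formula \eqref{q} follows because $S\to+\infty$ on the diagonal.
\end{proof}

\section{Comparison of finite matrices}

In this section $Y$ is a finite set and $E_x$, $x\in Y$, are finite-dimensional Hilbert spaces. We write $v\otimes w$ for the map $\xi\mapsto\la w,\xi\ra v$.

\begin{prop}[\textbf{The diagonal of the inverse controls the inverse}]\label{matrix}
Let $A$ be a positive definite operator on $\bigoplus E_x$ with blocks $A_{xy}$, and let $B$ be a real positive definite $Y\times Y$ matrix. Assume that
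\begin{equation}\label{adm}
\|A_{xy}\|\le-B_{xy}\ \text{ for }x\ne y,\qquad (A^{-1})_{xx}\le(B^{-1})_{xx}\ \text{ for all }x .
\end{equation}
Then $\|(A^{-1})_{ab}\|\le(B^{-1})_{ab}$ for all $a,b\in Y$.
\end{prop}

\begin{proof}
We use induction on $|Y|$. Fix $a\ne b$, the case $a=b$ being trivial, and regard all the spaces as real. Put $J_{xy}=-B_{xy}$ for $x\ne y$ and $\beta_x=(B^{-1})_{xx}$. Subtracting a small $\epsilon>0$ from all entries of $B$ preserves \eqref{adm}, so we may assume that all $J_{xy}>0$. Recall that a positive definite matrix with non-positive off-diagonal entries has an entrywise non-negative inverse.

\emph{An extremal matrix.}
Call a positive definite operator $A$ on $\bigoplus F_x$ admissible if it satisfies \eqref{adm}. Here $F_x\subset E_x$ are arbitrary subspaces, possibly zero. Write $A=s^{-2}-k$ with $s=\bigoplus A_{xx}^{-1/2}$, and extend $s$, $k$ and $C=A^{-1}$ by zero. Then
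\[
C=s(1-sks)^{-1}s,\qquad s_x^2\le C_{xx}\le\beta_x,\qquad(1-sks)^{-1}=1+sks+skCks .
\]
Thus $s$, $k$, $C$ and $(1-sks)^{-1}$ are bounded uniformly over admissible operators. A limit of such pairs $(s,k)$ satisfies $1-sks>0$ and defines an admissible operator on $\ran s$. Hence $\|C_{ab}\|$ attains its maximum.

From now on $A$ is a maximizer, acting on $\bigoplus F_x$, and we may assume $C_{ab}\ne0$. Choose unit vectors $e\in F_a$ and $f\in F_b$ with $\la e,C_{ab}f\ra=\|C_{ab}\|$.

\emph{Lagrange multipliers.}
The admissible operators on the fixed space $\bigoplus F_x$ form a convex set, because inversion is operator convex. So $A$ maximizes over this set the linearization at $A$ of the function $A'\mapsto2\la e,(A'^{-1})_{ab}f\ra$. The operator $A+1$ satisfies the diagonal constraints strictly. By the Kuhn--Tucker theorem there are operators $n_x\ge0$ on $F_x$ with
\begin{equation}\label{slack}
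\Tr n_x(\beta_x-C_{xx})=0
\end{equation}
and with the following property. If
\[
L=e\otimes f+f\otimes e-\bigoplus n_x,\qquad M=CLC,
\]
then $\Tr M(A'-A)\ge0$ for all symmetric $A'$ with $\|A'_{xy}\|\le J_{xy}$, $x\ne y$. The diagonal blocks of $A'$ are free. Therefore, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{kkt}
M_{xx}=0,\qquad\Tr(M_{yx}A_{xy})=-J_{xy}\|M_{xy}\|_1\quad(x\ne y).
\end{equation}

\emph{The light cone.}
The operator $L$ is non-zero and has at most one positive eigenvalue, and the same is true of $M$. Since $\Tr M=0$, both have exactly one. Hence
\[
\la\xi,M\eta\ra=Z\xi\cdot Z\eta,
\]
where $Z$ is a linear map onto a Minkowski space of dimension $\rank M$ and signature $(+,-,\dots,-)$. By \eqref{kkt} the subspace $ZF_x$ lies in the light cone, so its dimension is at most one.

Let $Y'=\{x:ZF_x\ne0\}$. For $x\in Y'$ there are a unit vector $w_x\in F_x$ and a future-directed null vector $p_x$ with $Z\xi=\la w_x,\xi\ra p_x$ on $F_x$. Then
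\[
M_{xy}=m_{xy}\,w_x\otimes w_y,\qquad m_{xy}=p_x\cdot p_y\ge0\qquad(x,y\in Y'),
\]
and the other blocks of $M$ vanish. Moreover $m_{xy}=0$ only if $p_x$ and $p_y$ are parallel. The second relation in \eqref{kkt}, together with $\|A_{xy}\|\le J_{xy}$, gives
\begin{equation}\label{align}
A_{xy}w_y=-J_{xy}w_x\qquad\text{whenever }m_{xy}>0 .
\end{equation}
The vectors $p_y$ span the Minkowski space, so $j_x:=\sum_{y\in Y'\setminus\{x\}}J_{xy}m_{xy}>0$ for $x\in Y'$. The trace of the $xx$-block of the identity $AM=LC$ reads
\[
-j_x=(\delta_{xa}+\delta_{xb})\|C_{ab}\|-\Tr n_xC_{xx}.
\]
Consequently $n_x\ne0$ for every $x\in Y'$.

\emph{Counting ranks.}
The operator $L$ is the direct sum of a block on $F_a\oplus F_b$ and of the blocks $-n_x$, $x\ne a,b$. The first block carries the positive eigenvalue and has non-positive trace, so its rank is at least two. Thus
\[
|Y'|\ge\rank M=\rank L\ge2+\#\{x\ne a,b:n_x\ne0\}\ge2+|Y'\setminus\{a,b\}|\ge|Y'| .
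\]
Equality holds throughout. So $a,b\in Y'$, $n_x=0$ outside $Y'$, and the $p_x$ are linearly independent. In particular \eqref{align} holds for all distinct $x,y\in Y'$, and $\ran M$ is the span $\mathcal W$ of the $w_x$.

We claim that $\mathcal W$ is invariant under $A$. Since $L=AMA$, the space $A\mathcal W=\ran L$ has no components outside $Y'$. By \eqref{align} it remains to show that $A_{xx}w_x$ is parallel to $w_x$. Let $\xi\in F_x$ be orthogonal to $w_x$. Then
\[
-n_x\xi=L_{xx}\xi=\sum_{y,z\in Y'}m_{yz}\la A_{xz}w_z,\xi\ra A_{xy}w_y=-j_x\la A_{xx}w_x,\xi\ra w_x .
\]
Hence $\la\xi,n_x\xi\ra=0$. Since $n_x\ge0$, we get $n_x\xi=0$ and so $\la A_{xx}w_x,\xi\ra=0$. This proves the claim.

\emph{Conclusion.}
We now have $\ran L=\mathcal W$. It follows that $e=\pm w_a$, $f=\pm w_b$, and that $n_x$ is a positive multiple of $w_x\otimes w_x$ for $x\in Y'$. Let $\tilde A$ be the matrix of $A|_{\mathcal W}$ in the basis $(w_x)$. By \eqref{align} and \eqref{slack},
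\[
\tilde A_{xy}=-J_{xy}\quad(x\ne y),\qquad(\tilde A^{-1})_{xx}=\beta_x,\qquad|(\tilde A^{-1})_{ab}|=\|C_{ab}\| .
\]
If $Y'=Y$, the matrix $T=\tilde A-B$ is diagonal, and
\[
0=\Tr T(B^{-1}-\tilde A^{-1})=\Tr(T\tilde A^{-1}TB^{-1}).
\]
So $T=0$, and we are done. If $Y'\ne Y$, let $\tilde B$ be the Schur complement of $B$ on $Y'$. Its inverse is the restriction of $B^{-1}$ to $Y'$, and $\tilde B_{xy}\le-J_{xy}$ for $x\ne y$. The induction hypothesis for the pair $\tilde A$, $\tilde B$ completes the proof.
\end{proof}

\section{Off-diagonal behavior for smooth potentials}

In this section $X=\Omega$ is closed. We replace $H$ by a finite matrix in a way that preserves both Kato's inequality and the finite part of the Green function.

For small $\delta>0$ let $Y\subset X$ be a maximal $\delta$-separated set. Put $r=\delta^{7/5}$ and $B_y=B(y,r)$, and let $\alpha$ be the value of $S$ at distance $r$. In dimension three the exponent is chosen so that $r^3\delta^{-4}$ and $\alpha^2\delta^3$ both tend to zero. Let $\EE[\phi]=\int(|\nabla\phi|^2+|\phi|^2)$. Denote by $\mathcal S$ the space of $\phi\in W^{1,2}(X;E)$ which on each $B_y$ have the form $\tau(\cdot,y)\phi_y$ with $\phi_y\in E_y$. Define a positive definite operator $K$ on $\bigoplus_{y\in Y}E_y$ by
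\[
\la\eta,K\eta\ra=\min\{\EE[\phi]:\phi\in\mathcal S,\ \phi_y=\eta_y\text{ for all }y\in Y\}.
\]
The same construction for scalar functions gives a matrix $K^0$.

\begin{lemma}[\textbf{A network with the right diagonal}]\label{net}
For $x\ne y$ one has $\|K_{xy}\|\le-K^0_{xy}$. Let $\Gamma=K^{-1}$, and let $Q_R$ be the finite part of $R$. Then, uniformly in $x,y\in Y$ as $\delta\to0$,
\[
\Gamma_{xy}=R(x,y)+o(1)\quad(x\ne y),\qquad\Gamma_{yy}=\alpha+Q_R(y)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the minimizer whose data are a unit vector $\xi$ at $y$ and zero elsewhere, and let $\phi^0$ be its scalar analogue. Outside the balls $(\nabla^*\nabla+1)\phi=0$. Kato's inequality and the maximum principle give $|\phi|\le\phi^0$. For $x\ne y$ both vanish on $\partial B_x$, so $|\nabla_n\phi|\le\partial_n\phi^0$ there, with the normal $n$ pointing out of the ball. By Green's formula,
\[
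\la\xi',K_{xy}\xi\ra=-\int_{\partial B_x}\la\tau(\cdot,x)\xi',\nabla_n\phi\ra,\qquad K^0_{xy}=-\int_{\partial B_x}\partial_n\phi^0 .
\]
This proves the first assertion.

For a unit vector $\xi\in E_y$ put
\[
g=R(\cdot,y)\xi,\qquad\kappa=(S(\cdot,y)-\alpha)_+\,\tau(\cdot,y)\xi,\qquad g_{y,\xi}=g-\kappa\in W^{1,2}.
\]
If $\phi\in W^{1,2}$ is Lipschitz on $B_y$, then $\EE(g,\phi)=\la\xi,\phi(y)\ra$ and
\begin{equation}\label{kap}
|\EE(\kappa,\phi)|\le c\,r\sup_{B_y}|\nabla\phi|+c\,r^2\sup_{B_y}|\phi| .
\end{equation}
Moreover, $\EE(\kappa,\phi)=0$ if $(\nabla^*\nabla+1)\phi=0$ near $\overline{B_y}$. On $B_y$ we have $\nabla(\tau(\cdot,y)\xi)=O(r)$ and $g_{y,\xi}=(\alpha\tau+\rho)(\cdot,y)\xi$, where $\rho$ is the remainder in \eqref{had} for $R$. Hence
\begin{equation}\label{gram}
\EE(g_{x,\xi'},g_{y,\xi})=\begin{cases}\la\xi',R(x,y)\xi\ra,&x\ne y,\\ \la\xi',(\alpha+Q_R(y))\xi\ra+O(r),&x=y.\end{cases}
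\end{equation}
For $\phi\in\mathcal S$, the estimate \eqref{kap} gives $\EE(g_{y,\xi},\phi)=\la(1+T_y)\xi,\phi_y\ra$ with $\|T_y\|\le cr^2$. Let $P$ be the $\EE$-orthogonal projection onto $\mathcal S$. The matrix $\Gamma$ is the Gram matrix of the functionals $\phi\mapsto\la\xi,\phi_y\ra$ on $\mathcal S$, so
\begin{equation}\label{gram2}
\EE(Pg_{x,\xi'},Pg_{y,\xi})=\la(1+T_x)\xi',\Gamma_{xy}(1+T_y)\xi\ra .
\end{equation}

It remains to estimate the distance from $g_{y,\xi}$ to $\mathcal S$. Take cut-off functions $\chi_z$ equal to one on $B_z$ and supported in $B(z,2r)$, with $|d\chi_z|\le c/r$. The section
\[
g_{y,\xi}+\chi_y\big(\tau(\cdot,y)\rho(y,y)-\rho(\cdot,y)\big)\xi+\sum_{z\in Y\setminus\{y\}}\chi_z\big(\tau(\cdot,z)g(z)-g\big)
\]
belongs to $\mathcal S$. The kernel $\rho$ is Lipschitz, $|\nabla g|\le c\,d(\cdot,y)^{1-\nu}$, and a ball of radius $t\ge\delta$ contains at most $c(t/\delta)^\nu$ points of $Y$. Therefore
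\[
\EE[(1-P)g_{y,\xi}]\le c\,r^\nu\Big(1+\sum_{z\in Y\setminus\{y\}}d(y,z)^{2-2\nu}\Big)\le c\,\delta^{1/5}.
\]
By orthogonality, the left-hand sides of \eqref{gram} and \eqref{gram2} differ by $O(\delta^{1/5})$. All the entries are $O(\alpha)$ and $\alpha r^2\to0$, so the factors $1+T_y$ can be dropped.
\end{proof}

\begin{prop}[\textbf{Domination for smooth potentials}]\label{smooth}
Let $V$ and $U$ be smooth, with $H>0$ and $H_U>0$. Let $u=G_Uf$, where $0\le f\in L^2(X)$. If $q<Q_U+u^2$ everywhere, then
\[
\|G(a,b)\|\le G_U(a,b)+u(a)u(b)\qquad\text{for all }a\ne b .
\]
\end{prop}

\begin{proof}
Choose $Y$ containing $a$ and $b$. Split $X$ into Borel sets $X_y$ with $B(y,\delta/2)\subset X_y\subset B(y,\delta)$. Define $\iota:\bigoplus E_y\to L^2(X;E)$ by $\iota\eta=\tau(\cdot,y)\eta_y$ on $X_y$. Put $W=V-1$ and
\[
A=K+\iota^*W\iota .
\]
The second term is block diagonal.

Let $k_y=\iota\Gamma_{\cdot\,y}$. We claim that
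\begin{equation}\label{col}
\sup_{y\in Y}\|k_y-R(\cdot,y)\|_2\to0\qquad\text{as }\delta\to0 .
\end{equation}
By Lemma~\ref{net} the convergence is uniform outside any fixed neighborhood of the diagonal, and $\|k_y\|\le c\,\sigma(\cdot,y)$ outside $X_y$. The cell $X_y$ contributes $O(\alpha^2\delta^\nu)=o(1)$ to $\|k_y\|_2^2$. This proves \eqref{col}. It follows that $R_\delta=\iota\Gamma\iota^*$ tends to $R$ in the Hilbert--Schmidt norm.

For $0\le t\le1$ the operator $\nabla^*\nabla+1+tW$ is positive, so $1+tRW$ is invertible. For small $\delta$ the same holds for $1+tR_\delta W$, and
\[
(K+t\,\iota^*W\iota)^{-1}=\Gamma-t\,\Gamma\iota^*W(1+tR_\delta W)^{-1}\iota\Gamma .
\]
Since $K>0$, the invertibility for all $t$ shows that $A>0$. Comparing the case $t=1$ with the identity $G=R-RW(1+RW)^{-1}R$ and using \eqref{col}, we obtain, uniformly in $x,y\in Y$,
\begin{equation}\label{conv}
(A^{-1})_{xy}=G(x,y)+o(1)\quad(x\ne y),\qquad(A^{-1})_{yy}=\alpha+Q(y)+o(1).
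\end{equation}
Likewise $\iota(A^{-1})_{\cdot\,y}=(1+R_\delta W)^{-1}k_y$ differs from $G(\cdot,y)$ by $o(1)$ in $L^2$.

Let $A^0$ be the matrix built in the same way from $H_U$. Put $f_\delta=\iota^*f\ge0$ and $u_\delta=(A^0)^{-1}f_\delta$. Then $u_\delta(y)=u(y)+o(1)$ uniformly. The matrix
\[
B=\big((A^0)^{-1}+u_\delta\otimes u_\delta\big)^{-1}=A^0-\frac{f_\delta\otimes f_\delta}{1+\la f_\delta,u_\delta\ra}
\]
is positive definite, and $-B_{xy}\ge-K^0_{xy}\ge\|A_{xy}\|$ for $x\ne y$. The divergent constant $\alpha$ in \eqref{conv} is the same for $A$ and $A^0$. So the hypothesis gives $(A^{-1})_{yy}\le(B^{-1})_{yy}$ for small $\delta$. Apply Proposition~\ref{matrix} and let $\delta\to0$.
\end{proof}

\section{Off-diagonal behavior for singular potentials}

We still assume that $X=\Omega$ is closed. For potentials in $L^2$ the finite part may be unbounded, as the Coulomb example of \cite{BGP} shows. Smoothing the potentials can therefore destroy \eqref{diag}. This happens only on a set of small capacity, which we remove by a high barrier.

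\begin{lemma}[\textbf{Effect of a high barrier}]\label{bar}
Let $V$ be smooth, $H>0$, and let $W\ge0$ be a smooth function. The finite part $Q_\Lambda$ of $(H+\Lambda W)^{-1}$ is non-increasing in $\Lambda\ge0$. Its largest eigenvalue tends to $-\infty$ as $\Lambda\to\infty$ at every point where $W>0$.
\end{lemma}

\begin{proof}
Let $\xi\in E_x$ be a unit vector, and put $g=G(\cdot,x)\xi$ and $v=g-(H+\Lambda W)^{-1}(\cdot,x)\xi$. Then $Hv=\Lambda W(g-v)\in L^2$, and
\[
\la\xi,(Q-Q_\Lambda)(x)\xi\ra=\la g,Hv\ra=h[v]+\Lambda\int W|g-v|^2 .
\]
This gives the monotonicity, since $H$ may be replaced by any $H+\Lambda'W$. If the right-hand side stayed bounded as $\Lambda\to\infty$, a weak limit of $v$ in $W^{1,2}$ would coincide with $g$ on $\{W>0\}$. For $W(x)>0$ this contradicts \eqref{had}. Finally, use the compactness of the unit sphere of $E_x$.
\end{proof}

\begin{prop}[\textbf{Domination for singular potentials}]\label{sing}
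Let $V,U\in L^2$, with $H>0$ and $H_U>0$. Let $u=G_Uf$, where $0\le f\in L^2(X)$. Let $D$ be an open set with smooth boundary, or $D=X$. If $q\le Q_U+u^2$ almost everywhere in an open set $D'\supset\overline D$, then
\[
\|G_D(x,y)\|\le G_U(x,y)+u(x)u(y)\qquad\text{for }x,y\in D,\ x\ne y .
\]
\end{prop}

\begin{proof}
Adding a small positive constant to $f$, we may assume that $\min u>0$. Take smooth $V_n\to V$ and $U_n\to U$ in $L^2$. Then $u_n=G_{U_n}f\to u$ uniformly. Fix $\epsilon>0$ and consider the open sets
\[
O_n=\{x\in D':q_n(x)>Q_{U_n}(x)+(1+\epsilon)u_n(x)^2\}.
\]
For large $n$ we have
\[
\|Q_n-Q\|+|Q_{U_n}-Q_U|\ge\tfrac\epsilon2\min u^2\qquad\text{a.e. in }O_n .
\]
By the Gaussian lower bound for the heat kernel, the kernel of $(1-\Delta)^{-1/2}$ is at least $c\,\sigma^2$. So \eqref{qn} shows that, for a constant $c_\epsilon$, the functions
\[
\chi_n=\min\Big(1,\ c_\epsilon(1-\Delta)^{-1/2}\big(\|V_n-V\|+|U_n-U|\big)\Big)
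\]
equal one almost everywhere in $O_n$. They tend to zero in $W^{1,2}$.

Choose a smooth $W_n\ge0$ which is positive exactly on $O_n\cup(X\setminus\overline D)$. By Lemma~\ref{bar} and the compactness of $X$, the finite part of $(\nabla^*\nabla+V_n+\Lambda W_n)^{-1}$ is everywhere less than $Q_{U_n}+(1+2\epsilon)u_n^2$ when $\Lambda$ is large. Apply Proposition~\ref{smooth} and let $\Lambda\to\infty$. For $g_1,g_2\in L^2(X;E)$ we get
\begin{equation}\label{weak}
|\la g_1,G_n'g_2\ra|\le\la|g_1|,G_{U_n}|g_2|\ra+(1+2\epsilon)\la|g_1|,u_n\ra\la u_n,|g_2|\ra .
\end{equation}
Here $G_n'$ is the Green operator of the form of $\nabla^*\nabla+V_n$ restricted to
\[
\mathcal V_n=\{\phi\in W^{1,2}:W_n\phi=0\}\subset W_0^{1,2}(D).
\]
These forms converge to $h$ in norm on $W^{1,2}$. Every $\phi\in C_0^\infty(D;E)$ is the limit of the sections $(1-\chi_n)\phi\in\mathcal V_n$. Hence the Galerkin approximations $G_n'g_2$ converge to $G_Dg_2$. Let $n\to\infty$ and then $\epsilon\to0$ in \eqref{weak}.
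\end{proof}

\section{The scalar potential generated by a gauge field}

In this section $X=\Omega$ is closed, $\nu=3$, $V$ is smooth and $H>0$. Then $q$ is Lipschitz by \eqref{had}. We solve the equation $Q_U=q$. Fix $p\in(3,\infty)$ and let
\[
\mathcal U=\{U\in L^p(X):H_U>0\}.
\]
For $U\in\mathcal U$ the difference $G_U-S$ is continuous near the diagonal \cite{BGP}, so $Q_U$ is defined everywhere. For a constant potential $m>0$ we write $G_m$ and $Q_m$.

\begin{lemma}[\textbf{The generated potential is repulsive}]\label{touch}
If $U\in\mathcal U$ and $Q_U=q$, then $U(x)\ge\min\mathrm{spec}\,V(x)$ for almost every $x$.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $U$. Take a unit vector $\xi$ with $Q(x)\xi=q(x)\xi$, and put $v=\la\xi,V(x)\xi\ra$. Near $x$ consider
\[
F=G_U(\cdot,x)-\mathrm{Re}\,\la\tau(\cdot,x)\xi,G(\cdot,x)\xi\ra .
\]
This function is continuous and vanishes at $x$. It is non-negative by Proposition~\ref{sing}. Apply \eqref{had3} to $G$ and to $G_1$, and use $\Delta(G_U-G_1)=UG_U-G_1$. With $d=d(\cdot,x)$ this gives
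\[
\Delta F=\frac{U-v}{4\pi d}+O(|U|+1).
\]
The Dirichlet Green function of $-\Delta$ in $B(x,t)$ with pole $x$ is $g_t=\frac1{4\pi}(d^{-1}-t^{-1})+O(t)$. The mean of $F$ with respect to the harmonic measure of $\partial B(x,t)$ is therefore
\[
\int_{B(x,t)}g_t\,\Delta F=\frac{U(x)-v}{8\pi}\,t+o(t).
\]
This mean is non-negative, so $U(x)\ge v$.
\end{proof}

For $U\in\mathcal U$ let $T_U$ be the integral operator with kernel $G_U(x,y)^2$. Put
\[
W=U-1,\qquad w=G_1-G_U,\qquad I(W)=\sup_x\int_X\frac{|W(z)|}{d(x,z)^2}\,dz\le c\|W\|_p .
\]

\begin{lemma}[\textbf{Local invertibility of the $\mathcal Q$-function}]\label{inv}
The map $U\mapsto Q_U$ is a local diffeomorphism from $\mathcal U$ to $W^{1,p}(X)$. With a constant independent of $U$,
\begin{equation}\label{lip}
\|Q_U-Q_1+T_1W\|_{W^{1,\infty}}\le c\,I(W)\,\|w\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function on the left of \eqref{lip} is the restriction to the diagonal of the symmetric kernel
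\[
(G_1WG_UWG_1)(x,y)=\int_XG_1(x,z)W(z)w(z,y)\,dz .
\]
This kernel and its gradient in $x$ are bounded by $c\,I(W)\|w\|_\infty$. By symmetry so is its gradient in $y$. This proves \eqref{lip}.

Near the diagonal $G_1^2=a^2/d^2+2ab/d+b^2$ with smooth $a,b$ and $a(x,x)=1/4\pi$. Thus $T_1$ is a self-adjoint elliptic pseudodifferential operator of order $-1$. It is Fredholm of index zero from $L^p$ to $W^{1,p}$. In particular $Q_U\in W^{1,p}$.

The identity $w=G_1WG_U$ and the inequality
\[
\frac1{d(x,z)^2\,d(z,y)}\le\frac c{d(x,y)}\Big(\frac1{d(x,z)^2}+\frac1{d(z,y)^2}\Big)
\]
show that $|w|+d\,|\nabla_xw|$ is bounded. In the same way, for small $Z\in L^p$ the kernel $w_Z=G_U-G_{U+Z}$ satisfies $|w_Z|+d\,|\nabla_xw_Z|\le c\|Z\|_p$.

A kernel $k$ with $d\,|k|+d^2|\nabla_xk|\le1$ defines a compact operator from $L^p$ to $W^{1,p}$ of norm at most $c$, since $k$ and $\nabla_xk$ are weakly singular. It follows that $T_U-T_1$ is compact and depends continuously on $U$, and that in $W^{1,p}$
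\[
Q_{U+Z}-Q_U=-\int_XG_U(\cdot,z)\,G_{U+Z}(\cdot,z)\,Z(z)\,dz=-T_UZ+O(\|Z\|_p^2).
\]
Finally, $\la Z,T_UZ\ra$ is the squared Hilbert--Schmidt norm of $G_U^{1/2}ZG_U^{1/2}$. So $T_U$ is injective, hence invertible, and the inverse function theorem applies.
\end{proof}

\begin{prop}[\textbf{Existence of the generated potential}]\label{exist}
There is $U_*\in\mathcal U$ with $Q_{U_*}=q$.
\end{prop}

\begin{proof}
The functions $Q_m$ decrease in $m$, and by Lemma~\ref{bar} they tend uniformly to $-\infty$ as $m\to\infty$. For $m<1$ the eigenfunction expansion gives $Q_m\ge Q_1+(m^{-1}-1)/\mathrm{vol}\,X$. So we can choose $0<m_-<m_+$ with $Q_{m_+}\le q\le Q_{m_-}$.

Put $q_m=\max(q,Q_m)$. This is the largest eigenvalue of the finite part for the operator $H\oplus(-\Delta+m)$, and it depends continuously on $m$ in $W^{1,p}$. Let $\mathcal M$ be the set of $m\in[m_-,m_+]$ for which the equation $Q_U=q_m$ has a solution in $\mathcal U$. Then $m_-\in\mathcal M$, and $\mathcal M$ is open by Lemma~\ref{inv}. Since $q_{m_+}=q$, it suffices to show that $\mathcal M$ is closed.

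Let $Q_U=q_m$. The constants below do not depend on $U$ or $m$. Proposition~\ref{sing} gives
\[
G_{m_+}\le G_U\le G_{m_-}.
\]
Hence $H_U\ge m_-$, $\|w\|_\infty\le c$, and $G_U$ is comparable to $1/d$. Lemma~\ref{touch}, applied to the direct sum, gives $W\ge-c$. The integral
\[
w(x,x)=\int_XG_1(x,z)W(z)G_U(z,x)\,dz
\]
is bounded, so $I(W)\le c$. By \eqref{lip} the function $T_1W$ is bounded in $W^{1,\infty}$, and therefore $\|U\|_p\le c$.

Now let $m_n\to m$, with solutions $U_n$. We may assume that $U_n\to U$ weakly in $L^p$. Then $H_U\ge m_-$, and $G_{U_n}\to G_U$ in operator norm by the Rellich theorem. The kernels $G_1-G_{U_n}$ are equicontinuous off the diagonal by the gradient bound above, so the convergence is also pointwise there. By dominated convergence, $G_1(x,\cdot)G_{U_n}(x,\cdot)$ converges in $L^{p/(p-1)}$. We can thus pass to the limit in the last integral, which gives $Q_U=q_m$.
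\end{proof}

\section{Summary of results}

We return to an arbitrary manifold $X$ of dimension two or three and an arbitrary domain $\Omega\subset X$.

\begin{theorem}[\textbf{The diagonal controls the Green function}]\label{th-max}
Let $H=\nabla^*\nabla+V$ on $\Omega$ and $H_U=-\Delta+U$ on $X$ be subcritical, with $V,U\in L^2_{\rm loc}$. Let $u\in W^{1,2}_{\rm loc}(X)$ be continuous and positive, with $H_Uu\ge0$, and let $\gamma\ge0$. If
\[
Q(x)\le Q_U(x)+\gamma\,u(x)^2\qquad\text{for almost every }x\in\Omega,
\]
then
\[
\|G(x,y)\|\le G_U(x,y)+\gamma\,u(x)u(y)\qquad\text{for all }x,y\in\Omega,\ x\ne y .
\]
In particular, $\|G\|\le G_U$ everywhere if and only if $Q\le Q_U$ almost everywhere.
\end{theorem}

\begin{proof}
Choose a bundle $E'$ over $\Omega$ such that $E\oplus E'$ is trivial. Give it any metric connection and the potential $U$. By Kato's inequality this summand satisfies the hypotheses. So we may assume that $E$ is trivial.

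Fix $\epsilon>0$ and smooth open sets $D_0\Subset D_1\Subset D_2\Subset\Omega$. By Lemma~\ref{loc}(A) there is a smooth domain $D$ with $D_2\Subset D\Subset X$ such that $|G_U-G_{U,D}|\le\epsilon$ on $D_1\times D_1$.

We first approximate $u$ by a potential. Let $H_{U,D}$ be the Dirichlet operator in $D$ and put $u_k=k(H_{U,D}+k)^{-1}u$. The maximum principle gives $u_k\le u$, so $u_k=G_{U,D}f$ with $f=k(u-u_k)\ge0$. For $\psi\in C_0^\infty(D)$ with $\psi\le u$ we have
\[
u_k\ge k(H_{U,D}+k)^{-1}\psi .
\]
As $k\to\infty$ the right-hand side tends to $\psi$ in the graph norm, and hence uniformly. Thus we can fix $k$ with $|u_k-u|\le\epsilon$ on $D_1$.

On one closed manifold containing $\overline D$, take closed extensions of $H_U$ from $D$ and of $H$ from $D_2$, and put $\hat u=\hat G_Uf$. By Lemma~\ref{loc}(A) and interior regularity, for large $\Lambda$ the quantities $\|\hat G-G_{D_2}\|$ and $|\hat G_U-G_{U,D}|$ are at most $\epsilon$ on $D_1\times D_1$, and $|\hat u-u_k|\le\epsilon$ on $D_1$. The finite part of $G_{D_2}$ does not exceed $Q$. So almost everywhere in $D_1$
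\[
\hat q\le q+\epsilon\le\hat Q_U+\gamma u^2+3\epsilon\le\hat Q_U+\gamma_\epsilon\hat u^2,
\]
with constants $\gamma_\epsilon\to\gamma$ as $\epsilon\to0$. Proposition~\ref{sing} gives
\[
\|G_{D_0}(x,y)\|\le\hat G_U(x,y)+\gamma_\epsilon\hat u(x)\hat u(y).
\]
Let $\epsilon\to0$, and then let $D_0$ increase to $\Omega$.

For the last assertion take $\gamma=0$ and $u=G_Uf$ with any non-zero $0\le f\in C_0^\infty(X)$. The converse follows from \eqref{q}.
\end{proof}

\begin{theorem}[\textbf{The optimal diamagnetic inequality}]\label{th-eff}
Let $H=\nabla^*\nabla+V>0$ be an operator with smooth coefficients on a closed three-manifold. There is a unique real $U_*\in L^2(X)$ such that $H_{U_*}>0$ and $Q_{U_*}=q$. It belongs to $L^p$ for all $p<\infty$ and has the following properties.

\textup{(A)} $\|G(x,y)\|\le G_{U_*}(x,y)$ for all $x\ne y$.

\textup{(B)} If $U\in L^2$, $H_U>0$ and $\|G\|\le G_U$, then $G_{U_*}\le G_U$.

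\textup{(C)} $U_*\ge\min\mathrm{spec}\,V$ almost everywhere. If $E$ is a line bundle, then $U_*=V$ if and only if $\nabla$ has a non-zero parallel section.
\end{theorem}

\begin{proof}
Proposition~\ref{exist} gives a solution in $L^p$ for each finite $p>3$. Theorem~\ref{th-max} gives (A) and (B). It also shows that any two solutions have the same Green function, which proves uniqueness. The inequality in (C) is Lemma~\ref{touch}.

Let $E$ be a line bundle. If there is a non-zero parallel section, then $H$ is gauge equivalent to $H_V$, and $U_*=V$. Conversely, let $U_*=V$. After parallel transport, the heat kernels of $H$ and $H_V$ differ by $O(t^{-1/2})$ near the diagonal. Hence
\[
0=\int_X(Q_V-Q)=\int_0^\infty\big(\Tr e^{-tH_V}-\Tr e^{-tH}\big)\,dt .
\]
The integrand is non-negative by Kato's inequality, so it vanishes, and the two operators have the same lowest eigenvalue. If $\phi$ is a ground state of $H$, then $|\phi|$ is a ground state of $H_V$. So $|\phi|>0$ and $|\nabla\phi|=\big|d|\phi|\big|$, which means that $\phi/|\phi|$ is parallel.
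\end{proof}

Let $C_S=3(\pi/2)^{4/3}$ be the sharp constant in the Sobolev inequality on $\RR^3$, see \cite{LL}.

\begin{theorem}[\textbf{The sharp Sobolev inequality with gauge fields}]\label{th-sob}
Let $H=\nabla^*\nabla+V$ act over a domain $\Omega\subset\RR^3$, with $V\in L^2_{\rm loc}$. The following conditions are equivalent.

\textup{(A)} $h[\phi]\ge C_S\|\phi\|_6^2$ for all $\phi\in C_0^\infty(\Omega;E)$.

\textup{(B)} $H$ is subcritical and $Q\le0$ almost everywhere.

\textup{(C)} $H$ is subcritical and $\|G(x,y)\|\le(4\pi|x-y|)^{-1}$ for all $x\ne y$.

\textup{(D)} For every $\phi\in C_0^\infty(\Omega;E)$ there is $\psi\in\dot W^{1,2}(\RR^3)$ with $\psi\ge|\phi|$ and $\int|d\psi|^2\le h[\phi]$.
\end{theorem}

\begin{proof}
Here $G_0$ is the Newton kernel and $h_0$ is the Dirichlet integral. Theorem~\ref{th-max} shows that (B) implies (C). The usual Sobolev inequality shows that (D) implies (A).

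Assume (C). Let $f\ge0$ be in $L^2$ with compact support, and put $\tilde f=f\phi/|\phi|$, with $\tilde f=0$ where $\phi=0$. Then
\[
h_0(G_0f,|\phi|)=\la\tilde f,\phi\ra\le\la\tilde f,G\tilde f\ra^{1/2}h[\phi]^{1/2}\le h_0[G_0f]^{1/2}h[\phi]^{1/2}.
\]
Let $\psi$ minimize $h_0$ subject to $\psi\ge|\phi|$. Then $h_0[\psi]\le h_0(\psi,|\phi|)$, and $h_0(\psi,\eta)\ge0$ for all $\eta\ge0$. By the bipolar theorem, $\psi$ is a limit of potentials $G_0f$ as above. Hence $h_0[\psi]\le h_0[\psi]^{1/2}h[\phi]^{1/2}$, which is (D).

Assume (A). Then $H$ is subcritical and $\la f,Gf\ra\le C_S^{-1}\|f\|_{6/5}^2$. We use a dual form of Schoen's test function argument \cite{Sch}. Take $x$ with $V\sigma(\cdot,x)\in L^2_{\rm loc}$, a unit vector $\xi\in E_x$, and a small ball $D$ centered at $x$. Put
\[
F_\epsilon(y)=\frac{3\epsilon^2}{4\pi(\epsilon^2+|y-x|^2)^{5/2}},\qquad f_\epsilon=1_DF_\epsilon\,\tau(\cdot,x)\xi .
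\]
The function $F_\epsilon$ has integral one. Its Newton potential $\frac1{4\pi}(\epsilon^2+|y-x|^2)^{-1/2}$ is a Sobolev optimizer, so
\[
\la f_\epsilon,Gf_\epsilon\ra\le C_S^{-1}\|F_\epsilon\|_{6/5}^2=\la F_\epsilon,G_0F_\epsilon\ra .
\]
On $D\times D$ the kernel $G$ is the sum of $S\tau$, a continuous kernel, and $-R(\hat V-1)\hat G$. Here $\hat V$ is the potential of a closed extension from a larger ball. The holonomy around the triangle $x,y,z$ is $1+O(|y-z|\,|y-x|)$, so the first term contributes $\la F_\epsilon,G_0F_\epsilon\ra+o(1)$ to $\la f_\epsilon,Gf_\epsilon\ra$. The contributions of the other two tend to their values at $(x,x)$. For the last one this follows by dominated convergence, since $|Rf_\epsilon|+|\hat Gf_\epsilon|\le c\,\sigma(\cdot,x)$. Thus
\[
\la f_\epsilon,Gf_\epsilon\ra=\la F_\epsilon,G_0F_\epsilon\ra+\la\xi,Q(x)\xi\ra+o(1),
\]
and (B) follows.
\end{proof}

By (D), a form $h$ that satisfies the sharp Sobolev inequality also satisfies every lower bound for the Dirichlet integral that is monotone in $|\phi|$, with the same constant. Hardy's inequality with an arbitrary center is one instance.

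\begin{example}[\textbf{Uniform magnetic field}]
For every subcritical operator over a domain in $\RR^3$, Theorem~\ref{th-max} gives
\begin{align*}
\|G(x,y)\|&\le\frac{e^{-\kappa|x-y|}}{4\pi|x-y|}&&\text{if }Q\le-\frac\kappa{4\pi},\ \kappa\ge0,\\
\|G(x,y)\|&\le\frac1{4\pi|x-y|}+\gamma&&\text{if }Q\le\gamma,\ \gamma\ge0 .
\end{align*}
For the Landau Hamiltonian with field strength $B$ at an energy $\zeta<B$, it is shown in \cite{BGP} that
\[
Q=\frac1{4\pi}\sqrt{\frac B2}\ {\rm Z}\Big(\frac12;\,\frac12-\frac\zeta{2B}\Big),
\]
where ${\rm Z}$ is the Hurwitz zeta function. This expression therefore determines the best constant $\kappa$ or $\gamma$ in the global bound. For $\zeta>0$ the classical diamagnetic inequality gives no bound at all.
\end{example}

\begin{example}[\textbf{Dirac monopole}]\label{ex-mon}
Let $\nabla$ be the monopole connection of degree $2n$ over $\RR^3\setminus\{0\}$, where $n=\frac12,1,\frac32,\dots$. The inequality
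\[
\int|\nabla\phi|^2\ge\lambda\int\frac{|\phi|^2}{|x|^2}+C_S\|\phi\|_6^2
\]
holds if and only if $\lambda\le\lambda_n$. Here $\lambda_n$ is the unique root in $(-n^2,n+\frac14)$ of
\begin{equation}\label{mon}
\sum_{l=n,n+1,\dots}\bigg(\frac{l+\frac12}{\sqrt{(l+\frac12)^2-n^2-\lambda}}-1\bigg)=n .
\end{equation}
This follows from Theorem~\ref{th-sob} and the calculation in Appendix~\ref{app}. Numerically $\lambda_{1/2}\approx0.20$. Equation \eqref{mon} is known in physics as the saddle point equation for a monopole in the large-$N$ limit of the $\mathbb{CP}^{N-1}$ model \cite{MS}.
\end{example}

\begin{rem}
Theorem~\ref{th-max} has a direct meaning for point interactions. Suppose that $Q\le Q_U$ almost everywhere, and that both finite parts exist on a finite set $Y\subset\Omega$. The Krein matrix $\mathcal Q$ has entries $Q(y)$ on the diagonal and $G(y,y')$ off it. The theorem gives
\[
\la\eta,\mathcal Q\eta\ra\le\la|\eta|,\mathcal Q_U|\eta|\ra .
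\]
If a diagonal matrix $\alpha$ of coupling constants satisfies $\alpha>\mathcal Q_U$, which is the condition for the perturbed scalar operator to stay subcritical, then also $\alpha>\mathcal Q$. So a comparison of the binding thresholds for one center implies the comparison for any number of centers.
\end{rem}

\appendix

\section{The $\mathcal Q$-function of the monopole}\label{app}

Let $H=\nabla^*\nabla-\lambda|x|^{-2}$ as in Example~\ref{ex-mon}. On the unit sphere the Bochner Laplacian has eigenvalues $l(l+1)-n^2$, $l=n,n+1,\dots$, of multiplicity $2l+1$ \cite{WY}. The substitution $\phi=|x|^{-1/2}\psi$, $t=\log|x|$, turns $h$ into the form of
\[
\bigoplus_l\big(-\partial_t^2+\omega_l^2\big),\qquad\omega_l^2=\big(l+\tfrac12\big)^2-n^2-\lambda .
\]
So $H$ is subcritical exactly when $\lambda<n+\frac14$. For $y=e^tx$ with $t>0$,
\[
\tau(x,y)G(y,x)=\frac1{4\pi\sqrt{|x||y|}}\sum_l\frac{l+\frac12}{\omega_l}\,e^{-\omega_lt},\qquad
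S(y,x)=\frac1{4\pi\sqrt{|x||y|}}\cdot\frac1{2\sinh(t/2)} .
\]
We have
\[
\sum_le^{-(l+1/2)t}=\frac{e^{-nt}}{2\sinh(t/2)}=\frac1{2\sinh(t/2)}-n+O(t).
\]
Since $\omega_l=l+\frac12+O(1/l)$, replacing $e^{-\omega_lt}$ by $e^{-(l+1/2)t}$ in the series for $G$ changes it by $O(t|\log t|)$. Letting $t\to0$, we obtain
\[
Q(x)=\frac1{4\pi|x|}\bigg[\sum_l\Big(\frac{l+\frac12}{\omega_l}-1\Big)-n\bigg].
\]
The sum increases with $\lambda$, vanishes at $\lambda=-n^2$, and tends to infinity as $\lambda\to n+\frac14$. Hence $Q\le0$ exactly when $\lambda\le\lambda_n$.

\end{document}
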